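\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Poincar\'e inequality and extension sets]{The $(1,1)$-Poincar\'e inequality does not imply\\ the Sobolev extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

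\begin{abstract}
In every complete Ahlfors $Q$-regular space with $Q>1$ and a $(1,1)$-Poincar\'e inequality, and in particular in the plane, we construct a $Q$-regular domain that supports a $(1,1)$-Poincar\'e inequality but is not an extension domain for $N^{1,1}$ or $\BV$. This answers a question of Garc\'ia-Bravo and Rajala. We also show that closed $\BV$-extension sets in these spaces are $N^{1,1}$-extension sets, which answers a question of Caputo, Koivu, Lu\v ci\'c and Rajala.
\end{abstract}

\maketitle

\section{Introduction}

The problem of extending Sobolev functions from a subset to the ambient space has a long history, see e.g. \cite{BS,GIZ,HKTa,HKTb,Jones}. A subset $E$ of a metric measure space $(X,d,\mu)$ is called an $N^{1,p}$-extension set if every function in the Newton--Sobolev space $N^{1,p}(E)$ is the restriction of a function in $N^{1,p}(X)$ of comparable norm. On open subsets of $\R^n$, the space $N^{1,p}$ is the usual $W^{1,p}$. The definitions are collected in Section \ref{sec:notation}.

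For $1<p<\infty$ there is a sufficient condition that can be checked within $E$. Let $X$ be complete and Ahlfors $Q$-regular, with a $(1,p)$-Poincar\'e inequality. If $E$ is also $Q$-regular and supports a $(1,p)$-Poincar\'e inequality, then $E$ is an $N^{1,p}$-extension set; see Bj\"orn--Shanmugalingam \cite[Proposition 5.1]{BS} and Garc\'ia-Bravo--Ikonen--Zhu \cite[Proposition 1.10]{GIZ}. The proofs depend on maximal function estimates that fail for $p=1$.

Garc\'ia-Bravo and Rajala \cite[Question 1.2]{GR} asked whether the result nevertheless holds for $p=1$ when $E$ is a closed set or a domain, and noted that this is open already in $\R^2$. They proved it for fat Sierpi\'nski carpets, whose Poincar\'e inequalities had been determined in \cite{MTW}, and for bounded simply connected planar domains. It also holds for uniform domains in $\R^n$ by Jones \cite{Jones}, and when $\mu(X\setminus E)=0$ by Bj\"orn--Bj\"orn--Lahti \cite[Theorem 5.4]{BBL}. We show that the answer is negative in the plane, and in fact in every ambient space with $Q>1$.

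\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a complete Ahlfors $Q$-regular space, $Q>1$, that supports a $(1,1)$-Poincar\'e inequality. Then every ball in $X$ contains a domain $\Om$ with the following properties.
\begin{enumerate}[(a)]
\item Both $\Om$ and $\overline\Om$ are Ahlfors $Q$-regular and support a $(1,1)$-Poincar\'e inequality.
\item Let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(t)/(t\log t)\to0$ as $t\to\infty$. Then there is a continuous $u\in N^{1,1}(\overline\Om)$, with an upper gradient $g$ satisfying $\int_{\overline\Om}\Phi(g)\,d\mu<\infty$, such that no function in $\BV(X)$ agrees with $u$ a.e. in $\Om$.
\end{enumerate}
In particular, neither $\Om$ nor $\overline\Om$ is an extension set for $N^{1,1}$ or for $\BV$.
\end{theorem}

The theorem applies to $\R^n$ for $n\ge2$ and to all nonabelian Carnot groups. The growth condition in (b) is sharp: we recall in Section \ref{sec:discussion} that an extension exists as soon as $g\in L\log L$.

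It is no accident that the two extension properties fail together. For general domains they differ, as the slit disk shows. A closed $N^{1,1}$-extension set is a $\BV$-extension set by Caputo--Koivu--Lu\v ci\'c--Rajala \cite[Proposition 3.4]{CKLR}. These authors asked whether the converse holds in $\R^2$ \cite[Question 1.3]{CKLR}, and proved it for compact planar sets with finitely many complementary components. For bounded planar domains with a $(1,1)$-Poincar\'e inequality, the converse is \cite[Theorem 1.5]{GR}. Our second result answers the question and contains both cases.

\begin{theorem}\label{thm:closed}
Let $X$ be as in Theorem \ref{thm:main}. Let $E\subset X$ be either a closed set, or a bounded open set supporting a $(1,1)$-Poincar\'e inequality. If $E$ is a $\BV$-extension set, then it is an $N^{1,1}$-extension set.
\end{theorem}

Our construction has parallels with Lahti's proof \cite{L} that sets of small capacitary density are removable. Its key idea is that a set of small $1$-capacity cannot separate two sets which each fill a definite part of a ball, and that on the strong boundary of \cite{LF} such balls are available at every scale. Similar estimates appear here twice. First, combined with a Menger-type theorem from graph theory \cite{GKL,HNST}, the Poincar\'e inequality gives many separated curves in every ball. From these we build two disjoint thickened trees that follow each other through all scales and are joined only at their leaves. The leaves have just enough capacity to carry a Poincar\'e inequality. Second, both trees fill a definite part of a ball at every branching, so an extension that separates them must spend perimeter at each of these scales. We place these contributions in disjoint balls, and their sum diverges.

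\section{Notation and definitions}\label{sec:notation}

Here we fix the setting and state the results from the literature that we need.

\subsection{Regularity and the Poincar\'e inequality}
Let $(X,d)$ be a complete metric space with more than one point, and let $\mu$ be a Borel regular measure on $X$. Balls $B=B(x,r)$ are open, $\overline B$ is the corresponding closed ball, and $tB:=B(x,tr)$. We write
\[
U(A,\rho):=\{y\in X\colon \dist(y,A)<\rho\}.
\]
A domain is a connected open set, and a continuum is a connected compact set. The space $X$ is Ahlfors $Q$-regular if
\begin{equation}\label{eq:regular}
C_A^{-1}r^Q\le\mu(B(x,r))\le C_Ar^Q\quad\text{for all }x\in X\text{ and }0<r<2\diam X.
\end{equation}

A Borel function $g\ge0$ is an upper gradient of $u$ in a set $E$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in $E$ with end points $x$ and $y$. If $f$ is locally Lipschitz, then
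\[
\Lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(y,x)}
\]
is an upper gradient of $f$. The mean value of $u$ over $A$ is denoted by $u_A$. A $Q$-regular space supports a $(1,1)$-Poincar\'e inequality if there are $C_P,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\int_B|u-u_B|\,d\mu\le C_Pr\int_{\lambda B}g\,d\mu
\end{equation}
for every ball $B=B(x,r)$, every integrable $u$ on $\lambda B$, and every upper gradient $g$ of $u$ in $\lambda B$. To verify \eqref{eq:PI}, one may replace $u_B$ by any constant at the cost of a factor $2$. A Borel set $E\subset X$ is said to have one of these properties if the space $(E,d,\mu)$ has it.

A complete space satisfying \eqref{eq:regular} and \eqref{eq:PI} is proper and quasiconvex \cite[Proposition 3.1, Theorem 4.32]{BB}. Its length metric is therefore geodesic and bi-Lipschitz equivalent to $d$. Both of our theorems are invariant under a bi-Lipschitz change of metric, so we may assume that $d$ is geodesic. We refer to $Q,C_A,C_P,\lambda$ as the data. They are unchanged when $(d,\mu)$ is replaced by $(td,t^Q\mu)$. Unless we say otherwise, $C$ and $c$ denote positive constants that depend only on the data.

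\subsection{Function spaces and extension sets}
The space $N^{1,p}(E)$ consists of the functions with finite norm
\[
\|u\|_{N^{1,p}(E)}:=\|u\|_{L^p(E)}+\inf\|g\|_{L^p(E)},
\]
where the infimum is over the upper gradients of $u$ in $E$. Two functions in this space that agree a.e. are at distance zero, and after identifying them we obtain a Banach space. The minimal weak upper gradient is denoted by $g_u$. See \cite[Chapters 1 and 2]{BB}.

Let $E$ be open or closed. As in \cite{M}, the total variation of $u\in L^1(E)$ is the infimum of $\liminf_i\int_E\Lip u_i\,d\mu$ over all locally Lipschitz functions $u_i$ on $E$ that tend to $u$ in $L^1_{\mathrm{loc}}(E)$. Adding $\|u\|_{L^1(E)}$ gives the norm of $\BV(E)$. For $v\in\BV(X)$ the total variation defines a finite measure $\|Dv\|$, and \eqref{eq:PI} gives
\begin{equation}\label{eq:BVPI}
\int_B|v-v_B|\,d\mu\le Cr\|Dv\|(2\lambda B),\qquad B=B(x,r).
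\end{equation}

\begin{definition}
Let $Y$ stand for $N^{1,p}$ or $\BV$. We call $E$ a $Y$-extension set if there is a constant $C_E$ such that every $u\in Y(E)$ agrees a.e. in $E$ with some $v\in Y(X)$ satisfying $\|v\|_{Y(X)}\le C_E\|u\|_{Y(E)}$.
\end{definition}

The following results are used in Section \ref{sec:closed}.
\begin{enumerate}[(F1)]
\item If $B$ is a ball of radius $r_0:=\min\{1,\diam X\}$, then $\|v\|_{L^{Q/(Q-1)}(B)}\le C(r_0)\|v\|_{\BV(X)}$ for all $v\in\BV(X)$. This is the Sobolev inequality \cite[Theorem 5.1]{HaK} applied to an approximating sequence.
\item There are $n\in\N$ and a linear map $f\mapsto df$, from Lipschitz functions on $X$ to measurable $\R^n$-valued functions, such that $c\Lip f\le|df|\le C\Lip f$ a.e. See \cite[Theorem 4.38]{Ch} and \cite[Chapter 13]{HKST}.
\item Let $Z$ be a complete separable metric space with a Radon measure that is positive and finite on balls, and let $u\in N^{1,1}(Z)$. Then there are Lipschitz functions $u_i$ on $Z$ with bounded support such that $u_i\to u$ and $\lip_au_i\to g_u$ in $L^1(Z)$ \cite[Theorem 1.1]{EB}. Here $\lip_af(x)$ is the limit, as $r\to0$, of the Lipschitz constant of $f$ on $B(x,r)$.
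\item In a doubling space with a $(1,1)$-Poincar\'e inequality, complete or not, Lipschitz functions are dense in $N^{1,1}$ \cite[Theorem 5.1]{BB}. Moreover, $\Lip f\le Cg_f$ a.e. for Lipschitz functions $f$ on $X$ \cite[Section 13.5]{HKST}. In particular $N^{1,1}(X)\subset\BV(X)$.
\end{enumerate}

\medskip
\emph{From now on $X$ is complete, geodesic and Ahlfors $Q$-regular with $Q>1$, and satisfies the Poincar\'e inequality \eqref{eq:PI}.}

\section{Preliminary results}

The aim of this section is to thicken an arbitrary compact set into an open set that satisfies the Poincar\'e inequality at small scales. We begin with a covering whose members never come close to each other without meeting.

\begin{lemma}\label{lem:cells}
There are $\Delta\in\N$ and $0<\theta<1$, depending only on the data, with the following property. Let $\rho>0$ and let $Z\subset X$ be a maximal $\rho$-separated set. Then there are compact path connected sets $C_z$, $z\in Z$, such that
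\[
\overline B(z,2\rho)\subset C_z\subset\overline B(z,5\rho/2),
\]
each of them meets at most $\Delta$ others, and any two of them either intersect or are at distance greater than $\theta\rho$.
\end{lemma}

\begin{proof}
Let $\Delta$ bound the number of points of $Z$ in a ball of radius $7\rho$, and let $\theta:=1/(2\Delta)$. Start with $C_z=\overline B(z,2\rho)$, and go through a list in which every pair $z\ne z'$ occurs infinitely often. Whenever $0<\dist(C_z,C_{z'})\le\theta\rho$, add to $C_z$ a shortest geodesic from $C_z$ to $C_{z'}$.

This is done at most once for each pair. As long as the stated inclusions hold, it is done only when $d(z,z')<7\rho$. Hence $C_z$ is enlarged at most $\Delta$ times and stays within distance $2\rho+\Delta\theta\rho=5\rho/2$ of $z$. Each set thus stabilizes, and the final sets have the required properties.
\end{proof}

We call the sets $C_z$ \emph{cells of size $\rho$}. They form a locally finite family, their diameters are at most $5\rho$, and every ball of radius $\rho$ is contained in one of them. To their intersection graph we will apply the following theorem of Gartland--Korhonen--Lokshtanov \cite{GKL} and Hendrey--Norin--Steiner--Turcotte \cite{HNST}.

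\begin{theorem}\label{thm:Menger}
For every $\Delta\in\N$ there is a constant $C(\Delta)$ such that the following holds. Let $G$ be a finite graph of maximum degree at most $\Delta$, let $V^+,V^-$ be sets of vertices, and let $k\in\N$. Then either there are $k$ vertex-disjoint paths from $V^+$ to $V^-$ with no edge joining two different paths, or some set of fewer than $C(\Delta)k$ vertices meets every path from $V^+$ to $V^-$.
\end{theorem}

We also need the usual chaining estimate.

\begin{lemma}\label{lem:chain}
Let $M\ge1$ and $0<\rho\le\diam X$, and let $S$ be a continuum with $\diam S\le M\rho$. Let $u$ be integrable with upper gradient $g$ in $U(S,\rho)$. If $y,z\in S$ and $s,t\in[\rho/M,\rho/(4\lambda)]$, then
\[
|u_{B(y,s)}-u_{B(z,t)}|\le C(M)\rho^{1-Q}\int_{U(S,\rho)}g\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\sigma:=\rho/(4\lambda)$. The connected set $S$ is covered by $C(M)$ balls of radius $\sigma/2$ centered in $S$. So there are points $y=y_0,\dots,y_n=z$ in $S$ with $n\le C(M)$ and $d(y_i,y_{i+1})<\sigma$. If $B'\subset B(y_i,2\sigma)$ is a ball of radius at least $\rho/M$, then by \eqref{eq:regular} and \eqref{eq:PI} the difference $|u_{B'}-u_{B(y_i,2\sigma)}|$ satisfies the claimed bound. Apply this to the balls $B(y,s)$, $B(z,t)$, $B(y_i,\sigma)$ and $B(y_{i+1},\sigma)$, and add up.
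\end{proof}

The next construction is a variant of Rajala's approximation by uniform domains \cite{R}. Suppose that $\diam X\ge1$, and fix
\begin{equation}\label{eq:delta small}
0<\delta\le\frac{\theta}{100\lambda}.
\end{equation}
For each integer $l\ge0$, fix a family of cells of size $\delta^l$. Given a nonempty compact set $A$ and an integer $k\ge0$, let $A_k$ be the union of the cells of size $\delta^k$ that meet $A$. For $l\ge k$, let $A_{l+1}$ be the union of the cells of size $\delta^{l+1}$ that meet $A_l$. Define
\[
H_k(A):=\bigcup_{l\ge k}A_l.
\]
Since $U(A_l,\delta^{l+1})\subset A_{l+1}$, this set is open. It is connected if $A$ is, and
\begin{equation}\label{eq:hull size}
U(A,\delta^k)\subset H_k(A)\subset U(A,6\delta^k).
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:hull union}
H_k(A\cup A')=H_k(A)\cup H_k(A'),\qquad H_k(A)=H_{l+1}(A_l)\quad\text{for }l\ge k.
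\end{equation}

\begin{lemma}\label{lem:hull}
Let $H=H_k(A)$. The following statements hold with constants depending only on the data and $\delta$.
\begin{enumerate}[(i)]
\item If $x\in H$ and $0<r\le\delta^{k+1}$, then $\mu(H\cap B(x,r))\ge cr^Q$ and
\[
\inf_{a\in\R}\int_{H\cap B(x,r)}|u-a|\,d\mu\le Cr\int_{H\cap B(x,Cr)}g\,d\mu.
\]
\item If $A$ is a continuum with $\diam A\le20\lambda\delta^{k-3}$, then
\[
\int_H|u-u_H|\,d\mu\le C\delta^k\int_Hg\,d\mu.
\]
\end{enumerate}
In both cases $u$ is integrable, with upper gradient $g$, in the set appearing on the right.
\end{lemma}

\begin{proof}
For $y\in H$ we choose points $a_m(y)\in A_m$, $m\ge k$, as follows. Let $a_m(y):=y$ whenever $y\in A_m$, which is the case for all large $m$. For the other $m$ we proceed downwards. The point $a_{m+1}(y)$ lies in a cell of size $\delta^{m+1}$ that meets $A_m$, and we take $a_m(y)$ in the intersection of this cell with $A_m$.

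Then $d(y,a_m(y))<6\delta^{m+1}$. For every $m\ge k$, the points $a_m(y)$ and $a_{m+1}(y)$ lie in a common cell $S\subset A_{m+1}$ of size $\delta^{m+1}$, and
\[
U(S,\delta^{m+2})\subset H\cap B(y,\delta^m).
\]
Let $u_m(y)$ be the mean of $u$ over $B(a_m(y),\delta^{m+3})$. At Lebesgue points we have $u_m(y)\to u(y)$. Hence Lemma \ref{lem:chain} gives, for $l\ge k$ and a.e. $y$,
\[
|u(y)-u_l(y)|\le G_l(y):=C\sum_{m\ge l}\delta^{m(1-Q)}\int_{H\cap B(y,\delta^m)}g\,d\mu.
\]
By Fubini's theorem, for every measurable $F\subset H$,
\begin{equation}\label{eq:Fubini}
\int_FG_l\,d\mu\le C\delta^l\int_{H\cap U(F,\delta^l)}g\,d\mu.
\end{equation}

(i) Choose $l\ge k$ with $\delta^{l+2}<r\le\delta^{l+1}$. The ball $B(a_{l+2}(x),\delta^{l+3})$ lies in $H\cap B(x,r)$, which gives the measure bound.

If $y\in H\cap B(x,r)$, then $d(a_l(x),a_l(y))<13\delta^{l+1}<\theta\delta^l$. Among the cells of size $\delta^l$ that make up $A_l$, take one containing $a_l(x)$ and one containing $a_l(y)$. They intersect by Lemma \ref{lem:cells}. Their union $S$ is thus a continuum, with $U(S,\delta^{l+1})\subset H\cap B(x,Cr)$. By Lemma \ref{lem:chain},
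\[
|u(y)-u_l(x)|\le G_l(y)+Cr^{1-Q}\int_{H\cap B(x,Cr)}g\,d\mu.
\]
Now integrate over $y\in H\cap B(x,r)$ and use \eqref{eq:Fubini}.

(ii) Fix $x\in H$ and argue in the same way for all $y\in H$, with $l=k$ and with the continuum $S=A_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that any two balls of comparable size and distance are joined by as many separated paths as the volume allows. The main step resembles the argument in \cite[Section 4]{L}: a small number of cells has small $1$-capacity, and so cannot separate two sets of definite density.

\begin{proposition}\label{prop:curves}
Let $x\in X$ and $0<r\le\diam X$, and let $D^+,D^-$ be closed balls of radius $r/4$ with centers in $\overline B(x,r)$. If $\eps>0$ is small enough in terms of the data, then there are at least $c\eps^{1-Q}$ paths from $D^+$ to $D^-$ in $B(x,3\lambda r)$ whose mutual distances exceed $\theta\eps r$.
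\end{proposition}

\begin{proof}
Let $\rho:=\eps r$ and $B:=B(x,2r)$. Let $G$ be the graph whose vertices are the cells of size $\rho$ that meet $\lambda B$, two cells being adjacent if they intersect. Let $V^\pm$ consist of the cells that meet $D^\pm$. Suppose that the cells $C_z$, $z\in S$, meet every path in $G$ from $V^+$ to $V^-$. We claim that
\begin{equation}\label{eq:cut}
\#S\ge c\eps^{1-Q}.
\end{equation}

Delete these cells from $G$, and let $F$ be the union of the cells that can still be reached from the remaining part of $V^+$. If $y\in\lambda B$ lies in no deleted cell, then the cells containing $y$ are pairwise adjacent, so either all or none of them can be reached. The cells are closed and locally finite, and so $\chi_F$ is constant near $y$. Define
\[
f:=\min\{1,(\dist(\cdot,S)/\rho-3)_+\}\,\chi_F,\qquad O:=\bigcup_{z\in S}B(z,5\rho).
\]
The first factor of $f$ vanishes near each deleted cell. Hence $f$ is locally Lipschitz in $\lambda B$, with upper gradient $\rho^{-1}\chi_O$. Moreover, $f=1$ on $D^+\setminus O$ and $f=0$ on $D^-$.

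If $\mu(O)\ge\mu(D^+)/2$, then $\#S\ge c\eps^{-Q}$, which implies \eqref{eq:cut}. Otherwise $\{f=0\}$ and $\{f=1\}$ both have measure at least $cr^Q$ in $B$, and \eqref{eq:PI} gives
\[
cr^Q\le\int_B|f-f_B|\,d\mu\le Cr\rho^{-1}\mu(O)\le Cr\rho^{Q-1}\#S.
\]
This proves \eqref{eq:cut}.

By Theorem \ref{thm:Menger}, the graph $G$ contains at least $c\eps^{1-Q}$ disjoint and pairwise nonadjacent paths from $V^+$ to $V^-$. The union of the cells along each of them is path connected, meets $D^+$ and $D^-$, and lies in $B(x,3\lambda r)$. By Lemma \ref{lem:cells}, different unions are more than $\theta\rho$ apart.
\end{proof}

Our construction iterates the following configuration. Let $\Lambda:=10\lambda$.

\begin{definition}
A \emph{gate of size $r$} is an isometric embedding $\gamma\colon[-\Lambda r,\Lambda r]\to X$. Its \emph{ball} and its two \emph{arms} are
\[
B_\gamma:=B(\gamma(0),\Lambda r),\qquad\gamma^+:=\gamma([r,\Lambda r]),\qquad\gamma^-:=\gamma([-\Lambda r,-r]).
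\]
\end{definition}

The next proposition is the heart of the proof. It continues the two arms of a gate, without letting them meet, into the arms of many smaller gates.

\begin{proposition}\label{prop:branching}
There is a number $\delta$, depending only on the data and satisfying \eqref{eq:delta small}, such that
\[
b:=\delta^{1-Q}
\]
is an integer, $b\ge2$, and the following holds. For every gate $\gamma$ of size $r$ there are continua $A^+,A^-$ and gates $\gamma_0,\dots,\gamma_b$ of size $\delta r$ such that
\begin{enumerate}[(G1)]
\item $\gamma^\pm\subset A^\pm\subset\gamma^\pm\cup\frac12B_\gamma$;
\item $\dist(A^+,A^-)\ge\delta r$;
\item the balls $2B_{\gamma_i}$ are pairwise disjoint and lie in $\frac12B_\gamma\setminus(\gamma^+\cup\gamma^-)$;
\item $A^\pm\cap\overline B_{\gamma_i}=\gamma_i^\pm$ for $i=0,\dots,b$.
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Let
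\[
x:=\gamma(0),\qquad D^\pm:=\overline B(\gamma(\pm1),1/4),\qquad W^\pm:=\gamma^\pm\cup D^\pm.
\]
Then $\dist(W^+,W^-)\ge3/2$. Let $\eps>0$ be small, to be fixed below, and put
\[
h:=\frac{\theta\eps}{30},\qquad\delta:=\frac h{10\Lambda}.
\]
Note that \eqref{eq:delta small} holds.

\emph{Step 1: two separated continua.}
Proposition \ref{prop:curves} gives $m\ge c_0\eps^{1-Q}$ paths from $D^+$ to $D^-$ in $B(x,3\lambda)$, at mutual distances greater than $30h$. Stop the $i$th path at the first time when its distance to $W^-$ is $3h$. Start it at the last earlier time when its distance to $W^+$ is $3h$. The resulting continuum $M_i$ satisfies
\[
\dist(M_i,W^\pm)=3h,\qquad\diam M_i\ge1.
\]
Suppose that each $M_i$ is given a sign. Join $M_i$ by a geodesic of length $3h$ to the set $W^\pm$ of the same sign. Let $Y^\pm$ be the union of $W^\pm$, the sets $M_i$ of that sign, and their geodesics. For every choice of signs, $Y^+$ and $Y^-$ are continua and
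\begin{equation}\label{eq:Y apart}
\dist(Y^+,Y^-)\ge3h.
\end{equation}

\emph{Step 2: choice of the signs.}
Let $K\ge1$ be a constant, and assume that $K\eps\le1/2$. On each $M_i$ mark at least $1/(K\eps)$ points at mutual distances at least $K\eps$. In total there are at least $c_0K^{-1}\eps^{-Q}$ marked points, and they are $\theta\eps$-separated.

Call a marked point of $M_i$ isolated if its distance to every $M_j$, $j\ne i$, exceeds $K\eps$. The isolated points form a $K\eps$-separated subset of $B(x,3\lambda)$, so there are at most $CK^{-Q}\eps^{-Q}$ of them. Since $Q>1$, we can fix $K$, depending only on the data, so that at most half of the marked points are isolated. From the other marked points we select a $10K\eps$-separated set of at least $c\eps^{-Q}$ points.

For each selected point $p\in M_i$, fix an index $j\ne i$ with $\dist(p,M_j)\le K\eps$. If the signs are chosen independently and uniformly at random, then $M_i$ and $M_j$ have opposite signs with probability $1/2$. Hence, for some choice of signs, there is a $10K\eps$-separated set $P\subset B(x,3\lambda)$ with
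\[
\#P\ge c_1\eps^{-Q}
\]
such that each ball $\overline B(p,K\eps)$, $p\in P$, contains a geodesic from $Y^-$ to $Y^+$.

The number $\delta^{1-Q}$ is a constant multiple of $\eps^{1-Q}$. We can therefore fix a small $\eps$, depending only on the data, for which $b=\delta^{1-Q}$ is an integer with $3\le b+1\le c_1\eps^{-Q}$. We keep exactly $b+1$ points of $P$.

\emph{Step 3: the new gates.}
Let $p\in P$, and let $\alpha$ be a unit speed geodesic from $Y^-$ to $Y^+$ in $\overline B(p,K\eps)$. Let $t$ be the first time with $\dist(\alpha(t),Y^+)=h$, and let $s$ be the last earlier time with $\dist(\alpha(s),Y^-)=h$. Then $\alpha([s,t])$ is at distance at least $h$ from $Y^+\cup Y^-$, and $t-s\ge h$ by \eqref{eq:Y apart}. Put $\tau:=(s+t)/2$.

Let $J^+$ be a geodesic of length $h$ from $\alpha(t)$ to $Y^+$, and let $J^-$ be one from $\alpha(s)$ to $Y^-$. Consider $q\in J^+$ and $y\in\alpha([s,\tau])$, and write $\ell:=d(q,\alpha(t))$. Since $\dist(q,Y^+)\le h-\ell$, we have $d(q,y)\ge\ell$. We also have $d(q,y)\ge h/2-\ell$. The same reasoning applies to $J^-$, and so
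\begin{equation}\label{eq:J apart}
\dist(J^+,\alpha([s,\tau]))\ge h/4,\qquad\dist(J^-,\alpha([\tau,t]))\ge h/4.
\end{equation}
Define the gate $\gamma_p(\sigma):=\alpha(\tau+\sigma)$ for $|\sigma|\le\Lambda\delta=h/10$, and let
\[
F_p^+:=J^+\cup\alpha([\tau+\delta,t]),\qquad F_p^-:=J^-\cup\alpha([s,\tau-\delta]),\qquad A^\pm:=Y^\pm\cup\bigcup_{p\in P}F_p^\pm.
\]

The sets $A^\pm$ are continua. The sets $F_p^\pm$ and the ball $2B_{\gamma_p}=B(\alpha(\tau),h/5)$ lie in $B(p,2K\eps)$. The latter balls lie in $\frac12B_\gamma$ and are at least $6K\eps$ apart. Also $Y^\pm\setminus\gamma^\pm\subset\frac12B_\gamma$, and $2B_{\gamma_p}$ does not meet $Y^+\cup Y^-$. This gives (G1) and (G3). By \eqref{eq:J apart}, the ball $\overline B_{\gamma_p}$ does not meet $J^\pm$ either, and (G4) follows because $\alpha$ is a geodesic.

Finally, \eqref{eq:Y apart} and the choice of $s,t$ give $\dist(F_p^\pm,Y^\mp)\ge h$ and $\dist(J^+,J^-)\ge h$. The two subarcs of $\alpha$ in $F_p^+$ and $F_p^-$ are $2\delta$ apart. Together with \eqref{eq:Y apart} and \eqref{eq:J apart}, this proves (G2).
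\end{proof}

We now construct $\Om$. Take a gate $\gamma_\emptyset$ so small that $2B_{\gamma_\emptyset}$ lies in the given ball, and rescale the space so that this gate has size $1$. Let $\delta$ and $b$ be as in Proposition \ref{prop:branching}, and set
\[
L_j:=\lceil\delta^{-jQ}\rceil,\qquad j\ge1.
\]
Consider finite words $w$ in the letters $1,\dots,b$. We write $|w|$ for the length, $r_w:=\delta^{|w|}$, and $w\preceq v$ if $w$ is an initial segment of $v$. The parent $w^*$ is obtained by deleting the last letter, with $\emptyset^*:=\emptyset$.

A word is a \emph{leaf} if, for some $j$, its first letter different from $1$ is in position $j$ and its length is $j+L_j$. Proper initial segments of leaves are called \emph{inner}. Let $\W$ be the set of all leaves and inner words. Every infinite word other than $111\ldots$ begins with exactly one leaf. Using the uniform probability measure on infinite words, we get
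\begin{equation}\label{eq:leaf mass}
\sum_{v\succeq w,\ v\text{ a leaf}}b^{-|v|}=b^{-|w|}=r_w^{Q-1}\qquad\text{for all }w\in\W.
\end{equation}

For each inner word $w$, starting with $w=\emptyset$, apply Proposition \ref{prop:branching} to $\gamma_w$. This gives continua $A_w^\pm$ and gates $\gamma_{w0},\gamma_{w1},\dots,\gamma_{wb}$. The extra gate $\gamma_{w0}$ is left as it is. For a leaf $w$, we let both $A_w^+$ and $A_w^-$ be the whole image of $\gamma_w$. Write $B_w:=B_{\gamma_w}$, and for $w\in\W$ define
\[
T_w^\pm:=H_{|w|+3}(A_w^\pm),\qquad T_w:=T_w^+\cup T_w^-,\qquad\Om_w:=\bigcup_{v\in\W,\ v\succeq w}T_v,\qquad\Om:=\Om_\emptyset.
\]
The sets $T_w^\pm$ are open and connected, and their measures are comparable to $r_w^Q$. If $w$ is inner and $1\le i\le b$, then $T_w^\pm\cap T_{wi}^\pm$ contains a ball of radius $\delta^4r_w$ centered on $\gamma_{wi}^\pm$. If $w$ is a leaf, then $T_w^+=T_w^-$. Thus $\Om$ is a domain.

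\begin{lemma}\label{lem:geometry}
The construction has the following properties.
\begin{enumerate}[(i)]
\item $\Om_w\subset\frac54B_w$ for $w\in\W$. If $v$ and $w$ are incomparable words, possibly ending in $0$, then $2B_v\cap2B_w=\emptyset$.
\item If $v,w\in\W$, $v\succeq w$ and $|v|\ge|w|+2$, then $\dist(A_w^\pm,\frac32B_v)\ge\delta^2r_w$.
\item $\Om\cap\frac32B_w\subset\Om_w\cup T_{w^*}$ for $w\in\W$, and no point lies in more than two of the sets $T_w$.
\item If $v,w$ are inner and $|w|\le|v|$, then $\dist(T_w^\pm,T_v^\mp)\ge\delta^2r_w/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (G1), (G3) and \eqref{eq:hull size}.

For (ii), it suffices to take $v=wij$, since the balls are nested. By (G3) for $wi$, the ball $2B_v$ lies in $B_{wi}$ and avoids the arms of $\gamma_{wi}$. By (G4) for $w$, it therefore avoids $A_w^\pm$, which gives (ii).

Part (iii) follows from (i) and (ii), because $T_w^\pm\subset U(A_w^\pm,6\delta^3r_w)$.

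By the same inclusion, for (iv) it suffices to show that $\dist(A_w^\pm,A_v^\mp)\ge\delta^2r_w$. This follows from (G2), (i) or (ii), unless $v$ is a child of $w$. In that case, taking the upper signs, we have
\[
A_v^-\subset\gamma_v^-\cup\tfrac12B_v,\qquad A_w^+\subset\gamma_v^+\cup(X\setminus B_v).
\]
Now $\gamma_v^-\subset A_w^-$ is at distance at least $\delta r_w$ from $A_w^+$, and $\gamma_v^+\subset A_v^+$ is at distance at least $\delta^2r_w$ from $A_v^-$. Also $\dist(\frac12B_v,X\setminus B_v)\ge\delta r_w$. This covers all pairs of points.
\end{proof}

Next we prove a Poincar\'e inequality on each $\Om_w$. The two trees are joined along their leaves, in the spirit of the gluing theorem of Heinonen--Koskela \cite[Section 6]{HK}.

\begin{lemma}\label{lem:subtree}
Let $w\in\W$, and let $u$ be integrable with upper gradient $g$ in $\Om_w$. Then
\[
\inf_{a\in\R}\int_{\Om_w}|u-a|\,d\mu\le Cr_w\int_{\Om_w}g\,d\mu.
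\]
\end{lemma}

\begin{proof}
All words in this proof belong to $\W$. For $v\succeq w$, let $a_v^\pm$ be the mean of $u$ over $T_v^\pm$, and let $I_v:=\int_{T_v}g\,d\mu$. By Lemma \ref{lem:geometry}(iii),
\[
I:=\sum_{v\succeq w}I_v\le2\int_{\Om_w}g\,d\mu.
\]
Lemma \ref{lem:hull}(ii) gives
\begin{equation}\label{eq:piece}
\int_{T_v^\pm}|u-a_v^\pm|\,d\mu\le Cr_vI_v.
\end{equation}
Since $\mu(T_v^\pm\cap T_{vi}^\pm)\ge cr_v^Q$, it follows that $|a_v^\pm-a_{vi}^\pm|\le Cr_v^{1-Q}(I_v+I_{vi})$. Hence
\begin{equation}\label{eq:telescope}
|a_w^\pm-a_v^\pm|\le C\sum_{w\preceq z\preceq v}r_z^{1-Q}I_z\qquad\text{for }v\succeq w.
\end{equation}

If $v$ is a leaf, then $a_v^+=a_v^-$, so the sum in \eqref{eq:telescope} also controls $|a_w^+-a_w^-|$. Multiply by $b^{-|v|}$, sum over the leaves $v\succeq w$, and use \eqref{eq:leaf mass} on both sides. We get
\begin{equation}\label{eq:two sides}
r_w^{Q-1}|a_w^+-a_w^-|\le C\sum_{z\succeq w}r_z^{1-Q}I_z\,r_z^{Q-1}=CI.
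\end{equation}
Since $b\delta^Q=\delta$, we have $\sum_{v\succeq z}\mu(T_v)\le Cr_z^Q$. So \eqref{eq:telescope} also gives
\begin{equation}\label{eq:one side}
\sum_{v\succeq w}\mu(T_v)|a_v^\pm-a_w^\pm|\le C\sum_{z\succeq w}r_zI_z\le Cr_wI.
\end{equation}
Combining \eqref{eq:piece}, \eqref{eq:two sides} and \eqref{eq:one side}, we obtain $\int_{\Om_w}|u-a_w^+|\,d\mu\le Cr_wI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $x\in T_v$ with $v\in\W$, and let $r>0$.

Suppose first that $r\le\delta^5r_v$. By Lemma \ref{lem:geometry}(i)--(iii), the ball $B(x,r)$ meets $T_z$ only if $z$ is $v$, its parent, or one of its children. By \eqref{eq:hull union}, the union $H\subset\Om$ of these sets $T_z$ has the form $H_{|v|+4}(A)$. Since $\Om\cap B(x,r)=H\cap B(x,r)$, Lemma \ref{lem:hull}(i) gives both the Poincar\'e inequality on this ball and the bound
\begin{equation}\label{eq:density}
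\mu(\Om\cap B(x,r))\ge cr^Q.
\end{equation}

Suppose next that $r>\delta^5r_v$. Let $w\preceq v$ be the longest word with $r\le r_w$, or let $w=\emptyset$ if $r>1$. Then $r_w\le Cr$. By Lemma \ref{lem:geometry}(i) and (iii),
\[
\Om\cap B(x,r)\subset\Om_{w^*}\subset\Om\cap B(x,Cr),
\]
and the Poincar\'e inequality follows from Lemma \ref{lem:subtree}.

We check \eqref{eq:density} for $\delta^5r_v<r<2\diam\Om$. If $r<4\Lambda r_v$, it follows from the case $r=\delta^5r_v$. Otherwise let $z\preceq v$ be the shortest word with $4\Lambda r_z\le r$. Then $r_z\ge cr$ and $T_z\subset B(x,r)$, which gives \eqref{eq:density}.

Thus $\Om$ has the required properties. If $x\in\overline\Om$, there is $x'\in\Om$ with
\[
B(x',r/2)\subset B(x,r)\subset B(x',2r).
\]
So both estimates hold for balls centered in $\overline\Om$. By \eqref{eq:density} and the Lebesgue density theorem, $\mu(\partial\Om)=0$. An upper gradient in $\overline\Om$ is also an upper gradient in $\Om$, and so (a) holds for $\overline\Om$ as well.

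\smallskip
(b) Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume that $\Phi(t)\ge t$. For $j\ge1$, let $w_j:=1\ldots12$ be the word of length $j$ whose last letter is $2$ and whose other letters are $1$. The balls $2B_{w_j}$ are pairwise disjoint. There are $b^{L_j}$ leaves $v\succeq w_j$, all of length $j+L_j$. Let $R_j$ be the union of the sets $T_v$ over these leaves, and let
\[
Z_j^\pm:=\bigcup\{T_w^\pm\colon w\text{ is inner and }|w|<j+L_j\}.
\]
By Lemma \ref{lem:geometry}(iii) and (iv),
\begin{equation}\label{eq:Z}
\Om\cap\tfrac32B_{w_j}\subset Z_j^+\cup Z_j^-\cup R_j,\qquad\dist(Z_j^+,Z_j^-)\ge\tfrac12\delta^{j+L_j+1}.
\end{equation}
Define Lipschitz functions on $X$ by
\[
u_j:=\big(\delta^j-\dist(\cdot,B_{w_j})\big)_+\min\big\{1,\ 2\delta^{-j-L_j-1}\dist(\cdot,Z_j^-)\big\}.
\]
The function $u_j$ is supported in $\frac32B_{w_j}$. Its second factor equals $1$ on the open set $Z_j^+$ and $0$ on the open set $Z_j^-$. Hence
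\[
\Lip u_j\le1\ \text{ on }Z_j^+\cup Z_j^-,\qquad\Lip u_j\le t_j:=3\delta^{-L_j-1}\ \text{ on }X.
\]
Since $\delta^{jQ}\le2/L_j$ and $\log t_j\le CL_j$, we have
\begin{equation}\label{eq:bridges}
\mu(R_j)\le Cb^{L_j}\delta^{(j+L_j)Q}=C\delta^{jQ+L_j}\le\frac C{t_j\log t_j}.
\end{equation}

Choose an infinite set $J\subset\N$ with $\sum_{j\in J}\Phi(t_j)/(t_j\log t_j)<\infty$, and let
\[
u:=\sum_{j\in J}u_j,\qquad g:=\sum_{j\in J}\Lip u_j.
\]
The first series converges uniformly, so $u$ is continuous, and $g$ is an upper gradient of $u$. The supports of the $u_j$ are disjoint. By \eqref{eq:Z} and \eqref{eq:bridges},
\[
\int_{\overline\Om}\Phi(g)\,d\mu\le\Phi(1)\mu(\Om)+\sum_{j\in J}\Phi(t_j)\mu(R_j)<\infty.
\]
In particular $u\in N^{1,1}(\overline\Om)$. The partial sums show that $u$ also belongs to $\BV(\overline\Om)$ and $\BV(\Om)$.

Suppose that $\tilde u\in\BV(X)$ agrees with $u$ a.e. in $\Om$. Let $j\in J$ and let $w\succeq w_j$ be inner. We now use the extra gate $\gamma_{w0}$. By (G4) and \eqref{eq:hull size}, the ball of radius $\delta^3r_w$ centered at $\gamma_{w0}(\pm\delta r_w)$ lies in $T_w^\pm\cap B_{w_j}$. So $\tilde u=\delta^j$ a.e. in one of these two balls and $\tilde u=0$ a.e. in the other. Both lie in $B:=B(\gamma_{w0}(0),2\delta r_w)$, and $2\lambda B\subset B_{w0}$. Therefore \eqref{eq:BVPI} gives
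\begin{equation}\label{eq:cost}
\|D\tilde u\|(B_{w0})\ge c\delta^jr_w^{Q-1}=c\delta^jb^{-|w|}.
\end{equation}
The balls $B_{w0}$ are pairwise disjoint by Lemma \ref{lem:geometry}(i). For each $j\le k<j+L_j$ there are $b^{k-j}$ inner words $w\succeq w_j$ of length $k$. Consequently
\[
\|D\tilde u\|(X)\ge c\sum_{j\in J}L_j\delta^jb^{-j}=c\sum_{j\in J}L_j\delta^{jQ}=\infty,
\]
a contradiction. This proves (b). The last assertion of the theorem follows, since $N^{1,1}(X)\subset\BV(X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

In this section $E$ is a $\BV$-extension set as in Theorem \ref{thm:closed}, and constants may also depend on $C_E$ and on $r_0=\min\{1,\diam X\}$. We may assume that $\mu(E)>0$. Let $E_0\subset X$ be the support of the restriction of $\mu$ to $E$. For a Lipschitz function $f$ on $X$ with bounded support, write
\[
\|f\|_A:=\int_A(|f|+\Lip f)\,d\mu,
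\]
so that $\|f\|_{\BV(E)}\le\|f\|_E$.

The first lemma is a known type of estimate, see \cite{HKTb} and \cite[Proposition 4.2]{CKLR}. We include the standard iteration.

\begin{lemma}\label{lem:measure density}
If $x\in E_0$ and $0<r\le r_0$, then $\mu(E\cap B(x,r))\ge cr^Q$. Moreover, $E$ and $E_0$ differ by a null set.
\end{lemma}

\begin{proof}
Let $m(t):=\mu(E\cap B(x,t))>0$ and $\alpha:=1-1/Q$. For $0<s<t\le r$, take a $2/(t-s)$-Lipschitz function $0\le f\le1$ that equals $1$ on $B(x,s)$ and is supported in $B(x,t)$. Applying (F1) to a $\BV$ extension of $f|_E$, we get $m(s)^\alpha\le Cm(t)/(t-s)$.

With $t_j:=(1+2^{-j})r/2$, this reads $m(t_j)\ge c2^{-j}r\,m(t_{j+1})^\alpha$. Thus, for every $n$,
\[
m(r)\ge m(r/2)^{\alpha^n}\prod_{j=0}^{n-1}(c2^{-j}r)^{\alpha^j}.
\]
Let $n\to\infty$ and use $\sum_{j\ge0}\alpha^j=Q$ to get the first claim. The Lebesgue density theorem then gives $\mu(E_0\setminus E)=0$, and $\mu(E\setminus E_0)=0$ holds by the definition of $E_0$.
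\end{proof}

\begin{lemma}\label{lem:Lipschitz extension}
For every Lipschitz function $f$ on $X$ with bounded support, there is another such function $F$ with $F=f$ a.e. in $E$ and $\|F\|_X\le C\|f\|_E$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|_E>0$. Let $v$ be a $\BV$ extension of $f|_E$, and let $v_i$ be locally Lipschitz functions that realize its total variation. Multiply $v$ and the $v_i$ by a $1$-Lipschitz cutoff with bounded support that equals $1$ on the support of $f$. Then still $v=f$ a.e. in $E$, the $v_i$ are Lipschitz, and
\[
v_i\to v\ \text{ in }L^1(X),\qquad\limsup_{i\to\infty}\|v_i\|_X\le C\|f\|_E.
\]

Let $0<t\le r_0/3$. Cover $U(E_0,2t)$ by the balls $B=B(z,3t)$, where $z$ runs through a maximal $t$-separated subset of $E_0$. The function $w:=v-f$ vanishes a.e. in $E$. So Lemma \ref{lem:measure density} gives $\int_B|w|\,d\mu\le C\int_B|w-w_B|\,d\mu$. Apply \eqref{eq:PI} to $v_i-f$, sum over the balls using the bounded overlap of the $\lambda B$, and let $i\to\infty$. This gives
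\begin{equation}\label{eq:collar}
\frac1t\int_{U(E_0,2t)}|v-f|\,d\mu\le C\|f\|_E+C\|f\|_{U(E_0,3\lambda t)}.
\end{equation}

Let $\eta:=\min\{1,\dist(\cdot,E_0)/t\}$ and $F_i:=(1-\eta)f+\eta v_i$. Then $F_i=f$ on $E_0$, and
\[
|F_i|+\Lip F_i\le|v_i|+\Lip v_i+\big(|f|+\Lip f+t^{-1}|v_i-f|\big)\chi_{U(E_0,2t)}.
\]
Hence $\limsup_i\|F_i\|_X$ is bounded by a constant times the right-hand side of \eqref{eq:collar}. As $t\to0$, we have $\|f\|_{U(E_0,3\lambda t)}\to\|f\|_{E_0}=\|f\|_E$. So we can take $F=F_i$, with $t$ small and $i$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $u\in N^{1,1}(E)$ have norm $1$. We claim that there are Lipschitz functions $f_k$ on $X$ with bounded support such that
\begin{equation}\label{eq:Cauchy}
f_k\to u\ \text{ in }L^1(E),\qquad\sup_k\|f_k\|_E\le C,\qquad\|f_k-f_l\|_E\to0\ \text{ as }k,l\to\infty.
\end{equation}

If $E$ is bounded and open, with a Poincar\'e inequality, then it is doubling by Lemma \ref{lem:measure density}. The claim then follows from (F4), after extending the approximating functions to $X$.

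If $E$ is closed, apply (F3) to $u|_{E_0}$, and extend the resulting functions $u_i$ to Lipschitz functions on $X$ with bounded support. If $x$ is a density point of $E_0$, then $\dist(y,E_0)=o(d(x,y))$ as $y\to x$. Hence $\Lip u_i(x)\le\lip_a(u_i|_{E_0})(x)$ at such points. By (F2), the functions $|du_i|$ are therefore dominated on $E$ by a sequence that converges in $L^1(E)$. By the Dunford--Pettis theorem, a subsequence of $(du_i)$ converges weakly in $L^1(E;\R^n)$. Mazur's lemma gives convex combinations $f_k$ of the $u_i$, $i\ge k$, such that $df_k$ converges in $L^1(E;\R^n)$. After dropping finitely many terms, these satisfy \eqref{eq:Cauchy} by (F2).

Pass to a subsequence with $\|f_{k+1}-f_k\|_E\le2^{-k}$ for $k\ge1$, and put $f_0:=0$. Apply Lemma \ref{lem:Lipschitz extension} to each difference $f_{k+1}-f_k$, obtaining functions $F_k$. The series $\sum_{k\ge0}F_k$ converges absolutely in $N^{1,1}(X)$. Its sum has norm at most $C$ and agrees with $u$ a.e. in $E$.
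\end{proof}

\section{Discussion}\label{sec:discussion}

We end by relating the construction to earlier work and examining the hypotheses of Theorem \ref{thm:main}.

For a set $A$ of measure zero, a $(1,1)$-Poincar\'e inequality on $X\setminus A$ implies that $A$ is removable for $N^{1,1}(X)$ \cite[Theorem 5.4]{BBL}, and \cite{L} derives both properties from a capacitary density condition. Theorem \ref{thm:main} shows that the first implication has no counterpart for sets $A$ of positive measure, even when $X\setminus A$ is Ahlfors regular. In \cite{L}, lower bounds for the perimeter are obtained in concentric balls around a point of the strong boundary, and they yield a density estimate. The lower bounds \eqref{eq:cost} are of the same kind, but they hold in disjoint balls and can be added over the scales. Inside $\Om$, the change from one tree to the other is paid for only once, at the leaves.

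This also explains the branching number $b=\delta^{1-Q}$, which makes the leaves behave like a set of codimension one. The inequality $b\ge\delta^{1-Q}$ is what \eqref{eq:two sides} requires, and the reverse inequality is used in \eqref{eq:bridges}.

The function $t\log t$ is the exact threshold in Theorem \ref{thm:main}(b), by the following combination of known results. Let $E$ be a bounded open or closed set that is $Q$-regular and supports a $(1,1)$-Poincar\'e inequality. Let $u\in N^{1,1}(E)$ have an upper gradient with $\int_Eg\log(2+g)\,d\mu<\infty$. Then the Hardy--Littlewood maximal function $Mg$, taken in $E$, is integrable. By \cite[Theorem 3.2]{HaK},
\[
|u(x)-u(y)|\le Cd(x,y)(Mg(x)+Mg(y))
\]
for $x,y$ outside a null set. Since $\mu(\overline E\setminus E)=0$, this says that $u$ belongs to the Haj\l asz space $M^{1,1}(\overline E)$. By \cite[Theorem 6]{HKTb}, it extends to a function in $M^{1,1}(X)$, and such a function has a representative in $N^{1,1}(X)$ \cite[Section 10.2]{HKST}.

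By the results quoted in the introduction, our $\Om$ is an $N^{1,p}$-extension domain for every $1<p<\infty$. Planar sets that are extension sets for all $p>1$ but not for $p=1$ were already given in \cite{GR}. The new feature of $\Om$ is that it also supports the Poincar\'e inequality for $p=1$.

Finally, the assumption $Q>1$ cannot be dropped from Theorem \ref{thm:main}. It was essential in Step 2 of the proof of Proposition \ref{prop:branching}, where it forced the paths to pass close to each other in many places. In $X=\R$ every domain is an interval, and hence an $N^{1,1}$-extension domain.

\end{document}
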